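\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\gd}{\mathsf{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
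\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

\begin{document}

\title[Two-row $p$-characters in types C and D]{Modular representations of twisted Yangians and two-row $p$-characters in types C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be $\fso_{2n}$ or $\fsp_{2n}$ over an algebraically closed field of characteristic $p>2$, and let $\chi$ be a nilpotent $p$-character with two Jordan blocks. We classify the simple $U_\chi(\fg)$-modules and give a product formula for their dimensions. The result holds for every odd $p$ and every central character, and it includes the distinguished two-row orbits. The modules are built from tensor products of evaluation modules for twisted Yangians of rank one.
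\end{abstract}

\maketitle

\section{Introduction}
Twisted Yangians are coideal subalgebras of the Yangian $Y_N$, attached by Olshanski \cite{Ol92} to the orthogonal and symplectic Lie algebras. Molev \cite{Mol98} classified their finite dimensional irreducible complex representations. Brown \cite{Br09,Br11} related them to the complex finite $W$-algebras of rectangular nilpotent elements, and shifted versions treat further nilpotent elements \cite{LPTTW}. In this article we use the rank one case in positive characteristic, in order to describe representations of $\fso_{2n}$ and $\fsp_{2n}$.

The problem is to find the simple modules of a reduced enveloping algebra $U_\chi(\fg)$, with $\chi$ nilpotent, and their dimensions. When $\chi$ has standard Levi form, as it always does in type A, the modules are at least labelled by highest weights \cite[\S10]{Jan97}. For other $\chi$ even the labelling is a difficult question. Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR} counted the modules for $p$ above the Coxeter number. For $p\gg0$, with no explicit bound, their classes form a canonical basis \cite{BM}, and the equivariantly irreducible modules have Kazhdan--Lusztig type dimension formulas \cite{BL}. Closed formulas are much rarer. Jantzen \cite{Jan99} studied the subregular orbit, and Dobrovolska, Nandakumar and Yang \cite{DNY} treated the two-row orbits of type A for $p\gg0$. We are not aware of closed formulas for any distinguished orbit below the subregular one.

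Our starting point is the work of Chang, Hu and Topley \cite{CHT}. They showed that the restricted Yangian $Y_2^{[p]}$ is a Hopf algebra, and that a tensor product of restricted evaluation modules is simple once its parameters are paired off by increasing distance in $\FF_p$. Passing through the finite $W$-algebra, they obtained the simple $\gl_{2n}$-modules with $p$-character of Jordan type $(n,n)$, for all $p$. We carry this method over to all two-row orbits in types C and D. When the two Jordan blocks have different sizes the orbit is distinguished, and there is no highest weight theory. We get around this by showing that, on suitable tensor products, the $W$-algebra has the same image as an unshifted twisted Yangian.

The answer is stated in terms of \emph{strings}, which are arcs on the circle $\FF_p$, and \emph{rays}, which are points of $\FF_p$. A diagram of strings and rays is \emph{admissible} if it satisfies a non-crossing condition that is symmetric under $x\mapsto-x$; see Subsection~\ref{S:diagrams}. For $\chi$ of Jordan type $(l_1,l_2)$ with $l_1\ge l_2\ge1$, we prove the following.
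\begin{enumerate}
\setlength{\itemsep}{6pt}
\item Theorem~\ref{T:gens} gives generators of the modular finite $W$-algebra, together with a product formula for their Miura transforms.
\item Theorem~\ref{T:so} labels the simple $U_\chi(\fso_{2n})$-modules by admissible diagrams with $k=\lfloor l_2/2\rfloor$ strings and $n-2k$ rays. If the strings have lengths $m_1,\dots,m_k$, then the dimension is $p^{n(n-1)-k}m_1\cdots m_k$. All of these modules are parabolically induced.
\item Theorem~\ref{T:sp} labels the simple $U_\chi(\fsp_{2n})$-modules by the admissible diagrams with $k=\lceil l_2/2\rceil$ strings and $n+1-2k$ rays in which the point $0$ occurs. The dimension is $p^{n^2-k}m_1\cdots m_k$.
\end{enumerate}
There are no two-row orbits in type B, and we make no claim about orbits with more rows.

Several ideas are borrowed from characteristic zero. The singular vector calculation in Proposition~\ref{P:rect} follows Tarasov and Molev \cite[Ch.~3, 4]{Mol07}, as does its counterpart in \cite{CHT}. Corner entries of a resolvent were used to construct elements of $W$-algebras by De Sole, Kac and Valeri \cite{DKV}, and the lifts in Lemma~\ref{L:lifts} are those of Goodwin \cite{Go11}. Our passage from type C to type D reflects an isomorphism of two-row Slodowy slices \cite{HL14,Li19}. The diagrams are periodic relatives of the cup diagrams of Ehrig and Stroppel \cite{ES16}.

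Section~\ref{S:twisted} concerns tensor products of evaluation modules. In Section~\ref{S:W} we construct the generators of the $W$-algebra. The orthogonal and symplectic algebras are treated in Sections~\ref{S:so} and~\ref{S:sp}.\vspace{4pt}

\emph{The ground field $\kk$ is always algebraically closed, and its characteristic $p$ is odd.}

\section{Twisted tensor products}\label{S:twisted}

\subsection{Strings and evaluation modules}
For $a\in\FF_p$ let $\langle a\rangle$ be its representative in $\{1,\dots,p\}$.

\begin{Definition}
A \emph{string} is a pair $\sigma=(\alpha,\beta)\in\FF_p^2$. Its \emph{endpoints} are $\alpha$ and $\beta$, its \emph{length} is $m=\langle\alpha-\beta\rangle$, and its \emph{interior} is $\{\beta+1,\dots,\beta+m-1\}$. Its \emph{flip} is $\bar\sigma=(-\beta,-\alpha)$.
\end{Definition}

Let $E=(E_{ij})$ be the matrix of standard generators of $\gl_2$. The simple $U_0(\gl_2)$-modules are the modules $L(\sigma)$, with basis $\xi_0,\dots,\xi_{m-1}$ and action
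\begin{equation}\label{e:action}
\begin{aligned}
E_{11}\xi_j&=(\alpha-1-j)\xi_j,& E_{21}\xi_j&=\xi_{j+1},\\
E_{22}\xi_j&=(\beta+j)\xi_j,& E_{12}\xi_j&=j(m-j)\xi_{j-1}.
\end{aligned}
\end{equation}
In \cite{CHT} this module is denoted $L(\alpha-1,\beta)$. Put $T(u)=u-E$. On a tensor product we write $T_i(u)$ for the copy acting in the $i$th factor. The Yangian $Y_2$ acts on $L(\sigma_1)\otimes L(\sigma_2)$ by the matrix $u^{-2}T_1(-u)T_2(-u)$.

\begin{Lemma}\label{L:cross}
Every composition factor of the $Y_2$-module $L(\sigma_1)\otimes L(\sigma_2)$ has the form $L(\tau_1)\otimes L(\tau_2)$. If $m_1\le m_2$ and an endpoint of $\sigma_2$ lies in the interior of $\sigma_1$, then the module is reducible.
\end{Lemma}
\begin{proof}
The tensor product is a $Y_2^{[p]}$-module by \cite[Theorem~2.8]{CHT}. Its composition factors are highest weight modules by \cite[Theorem~3.6]{CHT}, and their highest weights are restricted polynomials of degree at most $2$. By \cite[Theorem~3.9]{CHT} such a module is a tensor product of two evaluation modules.

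The product $L(\alpha_1,\beta_2)\otimes L(\alpha_2,\beta_1)$ has the same highest weight as ours. Under the second hypothesis its dimension is at most $(m_1-t)(m_2+t)$ for some $t>0$. This is less than $m_1m_2$, so our module is not simple.
\end{proof}

\subsection{The twisted Yangian action}
Fix a nondegenerate bilinear form on $\kk^2$. Put $\theta=1$ if it is symmetric and $\theta=-1$ if it is alternating, and write $X^t$ for the adjoint of a $2\times2$ matrix. Define
\[
\bar T(u)=u+1+E^t=-T(-1-u)^t.
\]
The assignment $E\mapsto-1-E^t$ is an automorphism of $U(\gl_2)$. It exchanges $T$ with $\bar T$, and $L(\sigma)$ with $L(\bar\sigma)$.

By a Witt basis of $\kk^2$ we mean a basis of isotropic vectors whose pairing is $1$. We fix one. If $\theta=-1$, put $K(u)=1$. If $\theta=1$, choose $\gamma\in\FF_p$ and let $K(u)$ be $\diag(u-\gamma,u+\gamma)$ in the Witt basis. On $N=L(\sigma_1)\otimes\cdots\otimes L(\sigma_k)$ consider
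\begin{equation}\label{e:S}
S(u)=T_1(u)\cdots T_k(u)\,K(u)\,\bar T_k(u)\cdots\bar T_1(u).
\end{equation}
Up to normalisation and a shift of $u$, this is the action of the twisted Yangian of $\fso_2$ or $\fsp_2$; see \cite[Ch.~4]{Mol07}. We will use the formula, but not the defining relations.

\begin{Proposition}\label{P:rect}
Suppose that, for each $i$, the interior of $\sigma_i$ contains none of the points $\pm\alpha_j,\pm\beta_j$ with $j>i$, and does not contain $\pm\gamma$ if $\theta=1$. Then $N$ is irreducible under the coefficients of $S(u)$. In the Witt basis, the vectors killed by $S_{12}(u)$ form a line, on which $S_{22}(u)$ acts by
\begin{equation}\label{e:hw}
K_{22}(u)\prod_{i=1}^k(u+\alpha_i)(u-\beta_i).
\end{equation}
\end{Proposition}
\begin{proof}
In the Witt basis
\[
E^t=\begin{pmatrix}E_{22}&\theta E_{12}\\ \theta E_{21}&E_{11}\end{pmatrix}.
\]
Put $J=\diag(-\theta,1)$. From \eqref{e:action} one finds that, on $L(\alpha,\beta)$,
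\begin{equation}\label{e:pf}
T(0)J\bar T(0)=-\alpha\beta J.
\end{equation}
Since $K(0)\in\kk J$, it follows that $S(0)\in\kk J$.

Write $N=L(\sigma_1)\otimes N'$ and $S=T_1S'\bar T_1$. Grade $N$ by giving $\xi_{j_1}\otimes\cdots\otimes\xi_{j_k}$ the degree $\sum j_i$. Then $S_{ab}(u)$ has degree $a-b$. Hence $S_{12}(u)$ kills $\xi=\xi_0\otimes\cdots\otimes\xi_0$, and induction on $k$ gives the eigenvalue \eqref{e:hw}. We have
\begin{align*}
S_{12}={}&\theta(u-E_{11})E_{12}\otimes S'_{11}+(u-E_{11})(u+1+E_{11})\otimes S'_{12}\\
&-\theta E_{12}^2\otimes S'_{21}-E_{12}(u+1+E_{11})\otimes S'_{22}.
\end{align*}
Suppose that $S_{12}(u)$ kills $\sum_{i\le j}\xi_i\otimes\zeta_i$, where $\zeta_j\ne0$. The coefficient of $\xi_j$ gives $S'_{12}(u)\zeta_j=0$. By induction, $\zeta_j$ is a multiple of $\xi_0\otimes\cdots\otimes\xi_0$.

Assume that $j>0$, and let $w=\alpha_1-j$, an interior point of $\sigma_1$. The coefficient of $\xi_{j-1}$ gives
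\[
(u-w)(u+w+1)S'_{12}\zeta_{j-1}+j(m_1-j)\bigl(\theta(u-w)S'_{11}-(u+w)S'_{22}\bigr)\zeta_j=0.
\]
If $w\neq0$, put $u=w$. If $w=0$, divide by $u$, put $u=0$ and use $S'(0)\in\kk J$. In both cases we get $S'_{22}(w)\zeta_j=0$, because $p$ is odd. By \eqref{e:hw} for $N'$, this contradicts the hypothesis. So $j=0$, and the kernel of $S_{12}(u)$ is $\kk\xi$.

The coefficients of $S_{12}(u)$ lower the degree, so every nonzero submodule contains a nonzero vector that they kill. Thus it contains $\xi$.

Finally, give $N$ the product of the contravariant forms for $E_{ab}\mapsto E_{ba}$. The adjoint of $S_{ba}(u)$ is the $(a,b)$-entry of $\bar T_1\cdots\bar T_kKT_k\cdots T_1$. This is the matrix \eqref{e:S} for the flipped strings, which satisfy the same hypothesis. So the orthogonal complement of a proper submodule also contains $\xi$. As $\xi$ is not isotropic, $N$ is irreducible.
\end{proof}

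\subsection{Gauss factorization}
The \emph{Gauss components} $\ga,\gb,\gc,\gd$ of a $2\times2$ matrix $X(u)$ are defined by
\[
X(u)=\begin{pmatrix}1&\gb\\0&1\end{pmatrix}\begin{pmatrix}\ga&0\\0&\gd\end{pmatrix}\begin{pmatrix}1&0\\ \gc&1\end{pmatrix}.
\]
In particular $\gd=X_{22}$. If $X'$ has components $\ga',\gb',\gc',\gd'$ and $\delta=1+\gc\gb'$, then the components of $XX'$ are
\begin{equation}\label{e:star}
\ga(1-\gb'\delta^{-1}\gc)\ga',\qquad \gb+\ga\gb'\delta^{-1}\gd^{-1},\qquad \gc'+\gd'^{-1}\delta^{-1}\gc\ga',\qquad \gd\delta\gd'.
\end{equation}

Now let $\theta=1$, and use an orthonormal basis of $\kk^2$. Then $E^t$ is the ordinary transpose, and for a fixed square root $\iota$ of $-1$ we have
\begin{equation}\label{e:K}
K(u)=\begin{pmatrix}u&\iota\gamma\\-\iota\gamma&u\end{pmatrix}.
\end{equation}
The modules $L(\sigma)$ are stable under $\GL_2$, so we may also adapt the bases \eqref{e:action} to this basis of $\kk^2$.

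\begin{Lemma}\label{L:gauss}
Let $\ga,\gb,\gc,\gd$ be the Gauss components of $S(u)$ in the orthonormal basis.
\begin{enumerate}
\item In the lexicographically ordered basis $\xi_{j_1}\otimes\cdots\otimes\xi_{j_k}$, the operator $\gd(u)$ is triangular. Its diagonal entries are $u\prod_i(u-w_i)(u+1+w_i)$, where $w_i=\beta_i+j_i$.
\item Suppose that neither $h$ nor $-h$ lies in the interior of any $\sigma_i$, and that $h\ne0$ or $\gamma=0$. Then $\gb(u)$ and $\gc(u)$ have no pole at $u=h$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call $X(u)$ \emph{regular} if, after multiplying $X(u)$ by a nonzero scalar rational function, the operators $\ga,\gb,\gc,\gd^{-1}$ have no pole at $h$. By \eqref{e:star}, a product of two regular matrices is regular whenever $\gc\gb'$ is nilpotent.

The matrix \eqref{e:K} is regular. The components of $T(u)$ are
\[
\frac{(u-\alpha)(u-\beta)}{u-E_{22}-1},\qquad -E_{12}(u-E_{22})^{-1},\qquad -(u-E_{22})^{-1}E_{21},\qquad u-E_{22}.
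\]
Dividing $T(u)$ by $u-\beta$ shows that it is regular when $h$ is not in the interior of $\sigma$. Applying this to $\bar\sigma$ shows that $\bar T(u)$ is regular too.

Now write $S=T_1(S'\bar T_1)$ and argue by induction on $k$. The component $\gb$ of $\bar T_1$ is $E_{21}(u+1+E_{22})^{-1}$. It raises $j_1$, while $S'$ preserves $j_1$. So $\gc\gb'$ is nilpotent for the product $S'\bar T_1$, and by \eqref{e:star} the component $\gb$ of this product does not lower $j_1$. The component $\gc$ of $T_1$ raises $j_1$, so $\gc\gb'$ is nilpotent for the second product as well. Hence $S$ is regular, which proves (2). In both products $\delta-1$ raises $j_1$, so the last formula in \eqref{e:star} proves (1).
\end{proof}

\section{Finite $W$-algebras}\label{S:W}

\subsection{Two-row nilpotent elements}
Let $V$ be a space of dimension $2n$ with a nondegenerate form, symmetric if $\varepsilon=1$ and alternating if $\varepsilon=-1$. Let $G$ be $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$ accordingly, with Lie algebra $\fg$. We identify $\fg^*$ with $\fg$ using $\frac12\tr(xy)$. Let $\chi$ correspond to a nilpotent element $e$ of Jordan type $(l_1,l_2)$, where $l_1\ge l_2\ge1$. Put $l=l_1$ and $s=(l_1-l_2)/2$.

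The Dynkin grading gives a decomposition $V=V_1\oplus\cdots\oplus V_l$ into \emph{columns}, in which $V_c$ is paired with $V_{c'}$ for $c'=l+1-c$. There is a Jordan basis $\{e^jv_i;\ 0\le j<l_i\}$ with $e^jv_1\in V_{l-j}$ and $e^jv_2\in V_{l-s-j}$. The first $s$ and last $s$ columns have dimension $1$, and the Jordan basis identifies the others with $\kk^2$. Up to sign, the pairings of these columns are all given by one form on $\kk^2$, of sign $\theta=\varepsilon(-1)^{l_2-1}$. If $s>0$ then $\theta=1$. Whenever $\theta=1$ we arrange that the Jordan basis gives an orthonormal basis of $\kk^2$.

Let $\fg(j)$ consist of the elements mapping each $V_c$ to $V_{c-j}$, and put
\[
\fh=\fg(0),\quad \fu=\bigoplus_{j>0}\fg(j),\quad \fm=\bigoplus_{j<0}\fg(j),\quad \fp=\fh\oplus\fu,\quad \fp^-=\fh\oplus\fm.
\]
Then $\chi(\fp)=0$, and $\fh$ is $\gl_1^s\oplus\gl_2^{\lfloor l_2/2\rfloor}$, plus a summand $\fso_2$ or $\fsp_2$ if $l_2$ is odd. Let $M\subseteq G$ be the unipotent group corresponding to $\fm$.

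Write $e_{ij}$ for the matrix units in the Jordan basis, $\col(i)$ for the column of the $i$th vector, and $f_{ij}=e_{ij}-e_{ij}^\dagger\in\fg$, where $\dagger$ is the adjoint. Put $\kappa=n-(1+\varepsilon)/2$, and define matrices over $U(\fh)$ by
\begin{equation}\label{e:Xc}
X_c=(f_{ij})_{\col(i)=\col(j)=c}+\dim V_{>c}-\varepsilon\delta_{c<c'}-\kappa.
\end{equation}
Their shapes are as follows.
\begin{itemize}
\item If $c\le s$, then $X_c=h_c$ and $X_{c'}=-h_c$, with $h_c$ central in $U(\fh)$.
\item If $s<c<c'$, then the entries of $X_c=E$ satisfy the relations of $\gl_2$, and $X_{c'}=-1-E^t$.
\item If $c=c'$ and $F$ is the matrix $(f_{ij})$ of this column, then $X_c=F$ for $\varepsilon=1$ and $X_c=F-1$ for $\varepsilon=-1$.
\end{itemize}
With $q(u)=\prod_{c\le s}(u-h_c)$ and $\bar q(u)=\prod_{c\le s}(u+h_c)$, we put
\begin{equation}\label{e:lax}
\cL(u)=\diag(q(u),1)\,(u-X_{s+1})\cdots(u-X_{l-s})\,\diag(\bar q(u),1).
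\end{equation}

\subsection{The $W$-algebra and Premet's equivalence}
Let $\fm_\chi=\{y-\chi(y);\ y\in\fm\}$ and $Q=U(\fg)/\fm_\chi U(\fg)$, which we identify with $U(\fp)$. The group $M$ acts on $Q$, and the \emph{finite $W$-algebra} is the subalgebra $W=Q^M$ of $U(\fp)$. The \emph{Miura map} $\mu$ is the projection $U(\fp)\to U(\fh)$. For each $\fg$-module $Y$, the algebra $W$ acts on $Y/\fm_\chi Y$.

We need two facts from \cite{Pre02} and \cite[\S\S5, 8, 9]{GT19}. The second is stated there for invariants, and our version follows by duality.
\begin{itemize}
\item[(W1)] If $\fv$ is a graded complement to $[\fm,e]$ in $\fp^-$, then the action map $M\times(e+\fv)\to e+\fp^-$ is an isomorphism. The same holds for $\GL(V)$ in place of $G$.
\item[(W2)] The functor $Y\mapsto Y/\fm_\chi Y$ is an equivalence from $U_\chi(\fg)$-modules to modules over a quotient of $W$. It divides dimensions by $p^{\dim\fm}$.
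\end{itemize}
For a $U_0(\fh)$-module $N$, put $I(N)=U_\chi(\fg)\otimes_{U_0(\fp)}N$. Under (W2) it corresponds to $N$, with $W$ acting through $\mu$. Each simple $U_\chi(\fg)$-module contains a simple $U_0(\fp)$-module, and so it is a quotient of some $I(N)$ with $N$ simple.

Filter $Q$ by giving $\fg(j)$ the degree $j+1$, so that $\gr Q=\kk[e+\fp^-]$. Give $V_c$ the degree $l-c$, and let $B=(Q\otimes V)^M$, a left $W$-module. A \emph{lift} of $v\in V_c$ is an element of $B$ of degree at most $l-c$ which lies in $1\otimes v+Q\otimes V_{>c}$.

\begin{Lemma}\label{L:lifts}
We have $\gr W=\kk[e+\fp^-]^M$. Each vector of the Jordan basis has a lift, and any choice of lifts is a basis of $B$ as a filtered $W$-module.
\end{Lemma}
\begin{proof}
Let $Q_\hbar$ be defined like $Q$, but with the relations $xy-yx=\hbar[x,y]$ and $\deg\hbar=1$. It is a graded free $\kk[\hbar]$-module with an action of $M$. By (W1), $Q_\hbar/\hbar Q_\hbar\cong\kk[M]\otimes\kk[e+\fv]$ is an injective $M$-module. So $\hbar$ acts surjectively on $H^1(M,Q_\hbar\otimes V')$, for $V'=\kk$ or $V$. This group vanishes, because the Hochschild complex is graded in non-negative degrees. Therefore
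\[
\gr\,(Q\otimes V')^M=(\kk[e+\fp^-]\otimes V')^M.
\]
For $V'=V$, the right side is free over $\kk[e+\fp^-]^M$ on the functions $g\cdot y\mapsto gv$, where $g\in M$, $y\in e+\fv$ and $v$ runs over the Jordan basis. This gives lifts. Any other choice differs from these by a unitriangular matrix over $W$ that respects the filtration.
\end{proof}

\subsection{Generators}
For a Laurent series in $u^{-1}$, let $[\ \cdot\ ]_-$ be the part in negative powers of $u$.

\begin{Theorem}\label{T:gens}
Let $\ga,\gb,\gc,\gd$ be the Gauss components of $\cL(u)$.
\begin{enumerate}
\item The algebra $W$ is generated by the coefficients of four series whose images under $\mu$ are $\ga$, $[\gb]_-$, $[\gc]_-$ and $\gd$.
\item For $y\in\fh$, define four scalar series in the same way, replacing each $X_c$ by the transpose of $y|_{V_c}$. If $y$ and $y'$ give the same series, then $e+y$ and $e+y'$ are $M$-conjugate.
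\end{enumerate}
\end{Theorem}
\begin{proof}
Define $x(a\otimes v)=\sum_{i,j}af_{ij}\otimes e_{ji}v-\kappa a\otimes v$ on $Q\otimes V$. This operator commutes with $M$ and $W$, and raises degree by at most $1$. For $\xi\in B$ and $y\in\fm$, invariance says that right multiplication by $y$ in the first factor sends $\xi$ to $\chi(y)\xi+(1\otimes y)\xi$. So on $B$ we may replace the terms of $x$ with $\col(i)>\col(j)$ by
\[
1\otimes(e+\tau),\qquad \tau=\sum_{\col(i)>\col(j)}e_{ji}f_{ij}.
\]
The operator $\tau$ acts on $V_c$ by the scalar $\dim V_{>c}-\varepsilon\delta_{c<c'}$. This has two consequences. First, $x$ takes a lift of $v$ to a lift of $ev$. Second, on $B$ the map $\mu\otimes1$ intertwines $x$ with a $U(\fh)$-linear operator $\bar x$ on $U(\fh)\otimes V$. The matrix of $\bar x$, acting on row vectors, has diagonal blocks $X_c$, and its other nonzero entries are those of $e$.

\emph{Step 1. The matrix entries of $x$ in any basis of lifts generate $W$.} Let $\hat M$ and $\hat\fp^-$ be the analogues of $M$ and $\fp^-$ for $\GL(V)$. At a point $y\in e+\fp^-$, the symbols of these entries form the matrix of an $\hat M$-conjugate of $y$. So the algebra that the symbols generate contains the restriction of every element of $\kk[e+\hat\fp^-]^{\hat M}$. The decomposition $\gl(V)=\fg\oplus\fg^\perp$ is graded and stable under $\operatorname{ad}e$. Hence $\fv$ extends to a complement as in (W1) for $\GL(V)$, and these restrictions exhaust $\kk[e+\fp^-]^M=\gr W$.

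\emph{Step 2. The four series.} Choose a basis of lifts, including lifts $\tilde v_i$ of the $v_i$. Let $\phi_j:B\to W$ be the coordinate of the lift of $e^{l_j-1}v_j$. Define a $2\times2$ matrix by
\[
R_{ij}(u)=\phi_j\bigl((u-x)^{-1}\tilde v_i\bigr).
\]
Then $R_{ii}=u^{-l_i}+\cdots$, and $R_{12},R_{21}$ are $O(u^{s-l-1})$. So $R^{-1}$ has Gauss components over $W$, and its components $\gb$ and $\gc$ are $O(u^{s-1})$. Consider the changes
\begin{equation}\label{e:change}
\tilde v_2\mapsto\tilde v_2+\sum_{j<s}w_jx^j\tilde v_1,\qquad \phi_2\mapsto\phi_2+\sum_{j<s}\phi_1(x^j\,\cdot\,)w_j',
\end{equation}
with $w_j,w_j'\in W$. They subtract $\sum w_ju^j$ from $\gc$ and $\sum w_j'u^j$ from $\gb$, and they leave $\ga$ and $\gd$ unchanged. We use them to remove the polynomial parts of $\gb$ and $\gc$. The required $w_j$ has degree at most $s-j$, so $\tilde v_2$ remains a lift.

We claim that the coefficients of $R$, and hence of these Gauss components, generate $W$. The elements $x^j\tilde v_i$ with $j<l_i$ form a basis of lifts. For $t=0,1$, let $H_t$ be the matrix with entries $\phi_{i'}(x^{j+j'+t}\tilde v_i)$, where $j<l_i$ and $j'<l_{i'}$. These entries are coefficients of $R$. In a suitable ordering $H_0$ is unitriangular, and the matrix of $x$ in our basis is $H_1H_0^{-1}$. The claim follows from Step 1.

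\emph{Step 3. The Miura transform.} The matrix $\mu(R)$ is computed from $\bar x$, using the images of the $\tilde v_i$ and $\phi_j$. The vectors $\bar x^j(1\otimes v_1)$ with $j<s$ span the last $s$ columns over $U(\fh)$, and the dual statement holds for the first $s$ columns. So these images differ from the vectors $1\otimes v_i$ and the standard coordinates only by changes \eqref{e:change} with coefficients in $U(\fh)$. For the standard vectors and coordinates, inverting the block bidiagonal matrix $u-\bar x$ gives
\[
\diag(\bar q^{-1},1)\,(u-X_{l-s})^{-1}\cdots(u-X_{s+1})^{-1}\diag(q^{-1},1)=\cL(u)^{-1}.
\]
This proves (1).

The same three steps apply to $\gr Q$ in place of $Q$, with $\tau$ and $\kappa$ omitted. They give generators of $\kk[e+\fp^-]^M$ whose restrictions to $e+\fh$ are the coefficients of the series in (2). By (W1) the invariants separate $M$-orbits.
\end{proof}

\section{Applications: representations of the orthogonal algebra}\label{S:so}
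In this section $\fg=\fso_{2n}$ with $n\ge2$. Put $k=\lfloor l_2/2\rfloor$ and $r=n-2k$, so that $\dim\fm=n(n-1)-k$. Either $l_1=l_2$ is even, $\theta=-1$ and $r=0$, or both blocks are odd, $\theta=1$ and $r=s+1$.

\subsection{Diagrams and induced modules}\label{S:diagrams}
\begin{Definition}
A \emph{diagram} $\cD=(\sigma_1,\dots,\sigma_k;h_1,\dots,h_r)$ consists of $k$ strings and $r$ elements of $\FF_p$, called \emph{rays}. Two diagrams are \emph{equivalent} if they differ by permuting and flipping strings, permuting rays, and changing the signs of an even number of rays. A diagram is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] No point $\pm h_j$ lies in the interior of a string.
\item[(A2)] If $i\ne j$ and $m_i\le m_j$, then none of $\pm\alpha_j,\pm\beta_j$ lies in the interior of $\sigma_i$.
\end{itemize}
\end{Definition}

If $r\ge1$ we write $\gamma=h_r$. Let $N(\cD)=L(\sigma_1)\otimes\cdots\otimes L(\sigma_k)$ be the $U_0(\fh)$-module on which $X_{s+i}$ acts by $E$ in the $i$th factor, $X_c$ acts by $h_c$ for $c\le s$, and $u-X_c$ acts by $K(u)$ for $c=c'$. These are all the simple $U_0(\fh)$-modules. By \eqref{e:Xc}, the highest weight of $N(\cD)$, shifted by $\rho$, is
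\begin{equation}\label{e:weight}
(h_1,\dots,h_{r-1},\alpha_1,\beta_1,\dots,\alpha_k,\beta_k,h_r),
\end{equation}
with the rays omitted if $r=0$. On $N(\cD)$ we have
\begin{equation}\label{e:LS}
\cL(u)=\diag(q(u),1)\,S(u)\,\diag(\bar q(u),1).
\end{equation}
Put $I(\cD)=I(N(\cD))$. Its central character determines \eqref{e:weight} up to the Weyl group \cite[\S9]{Jan97}. Square brackets will denote classes in the Grothendieck group.

\begin{Lemma}\label{L:equiv}
If $\cD$ and $\cD'$ are equivalent, then $[I(\cD)]=[I(\cD')]$.
\end{Lemma}
\begin{proof}
The equivalence is given by an element $w$ of the Weyl group which normalises $\fh$ and its positive roots. For a character $t$ of $\fh$, put $N_t=N(\cD)\otimes\kk_t$ and $N'_t=N(\cD')\otimes\kk_{wt}$. Their $p$-characters are $z$ and $wz$, where $z=z(t)$ lies in the centre of $\fh$. It suffices to show that $N_t\cong N'_t$ as $W$-modules for generic $t$. Indeed, each element of $W$ then has the same characteristic polynomial on $N_0$ and $N'_0$, and the Brauer--Nesbitt theorem applies.

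First, $e+z$ and $e+wz$ are $M$-conjugate. Let $z_1,\dots,z_k$ be the coordinates of $z$ on the summands $\gl_2$, and put $\pi(u)=\prod(u^2-z_i^2)$. Define $q$, $\bar q$ and $\gamma$ from the remaining coordinates. If $r=0$, the matrix in Theorem~\ref{T:gens}(2) is the scalar $\pi$. Otherwise, by \eqref{e:K}, the four series are
\[
\pi q\bar q\,(u^2-\gamma^2)/u,\qquad \pm\iota\gamma q(0)/u,\qquad \mp\iota\gamma\bar q(0)/u,\qquad u\pi.
\]
These are unchanged by $w$, as required.

Now take $t$ generic, so that the centraliser of $z$ in $G$ is the connected Levi subgroup with Lie algebra $\fh$. Write $\Ind^\eta_{\fp}$ for induction to $U_\eta(\fg)$. By the Kac--Weisfeiler theorem \cite[\S7]{Jan97}, induction from any parabolic subalgebra with Levi factor $\fh$ takes simple $U_z(\fh)$-modules to simple $U_z(\fg)$-modules.

Let $\fp'=w^{-1}\fp$, with nilradical $\fu'$, and put $\fn=\fm\cap\fu'$. The subspace $U_0(\fn)\otimes N_t$ of $\Ind^z_\fp N_t$ is stable under $\fp'$. Its $\fn$-invariants form the simple $\fh$-module $N_t\otimes(\det\fn)^{-1}$. Its $\fu'$-invariants are a nonzero $\fh$-submodule of this, and so they are all of it. Therefore
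\[
\Ind^z_\fp N_t\cong\Ind^z_{\fp'}\bigl(N_t\otimes(\det\fn)^{-1}\bigr).
\]
The weight of $\det\fn$ is the change in $\rho$ on passing from $\fp$ to $\fp'$. So the twist of the right side by $w$ is $\Ind_\fp^{wz}N'_t$.

The element $e+z$ is conjugate to $z$ under the unipotent radical of the parabolic subgroup of $\fp$, and likewise for $wz$. Hence the simple modules $Y=\Ind_\fp^{e+z}N_t$ and $Y'=\Ind_\fp^{e+wz}N'_t$ are twists of each other by an element of $G$. The centraliser of $e+z$ is connected, so it fixes the isomorphism class of $Y$. We may therefore take the twisting element in $M$. Twisting by $M$ does not change the $W$-module of coinvariants, and these modules are $N_t$ and $N'_t$.
\end{proof}

\begin{Lemma}\label{L:ray}
Suppose that $r\ge1$ and that $\gamma$ lies in the interior of $\sigma_k=(\alpha,\beta)$. Then $[I(\cD)]=[I(\cD_1)]+[I(\cD_2)]$, where $(\sigma_k;\gamma)$ is replaced by $((\alpha,\gamma);\beta)$ in $\cD_1$, and by $((\gamma,\beta);\alpha)$ in $\cD_2$.
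\end{Lemma}
\begin{proof}
Enlarge $\fp$ so that the last three coordinates of \eqref{e:weight} belong to a summand $\gl_3$ of the Levi factor. The restriction of $\chi$ to this summand has Jordan type $(2,1)$, and we may assume that it is nonzero only on the root vector $E_{32}$. By transitivity of induction it suffices to prove the identity for $\gl_3$.

Choose integers $\beta<\gamma<\alpha\le\beta+p$ representing the parameters. The three induced modules are then graded by the weights of the torus $\diag(a,b,b)$, and they have the same central character. Graded simple modules for this $p$-character, which has standard Levi form, are labelled by highest weights modulo the affine Weyl group of the root $\epsilon_2-\epsilon_3$ \cite[\S11]{Jan97}. So such a module is determined by its central character and its highest degree. It is thus enough to compare graded dimensions.

The weights of the three inducing modules all have the same coordinate sum. Their first coordinates fill the intervals $[\beta-1,\alpha-2]$, $[\gamma-1,\alpha-2]$ and $[\beta-1,\gamma-2]$. The first interval is the disjoint union of the other two.
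\end{proof}

\begin{Proposition}\label{P:reduce}
If $\cD$ is not admissible, then $[I(\cD)]$ is a sum of at least two classes of the form $[I(\cD')]$.
\end{Proposition}
\begin{proof}
We may replace $\cD$ by an equivalent diagram. If (A1) fails, move the offending ray and string to the last positions, flip the string if necessary, and apply Lemma~\ref{L:ray}.

If (A2) fails, we may assume that $\sigma_1,\sigma_2$ satisfy the second hypothesis of Lemma~\ref{L:cross}. The first two factors enter \eqref{e:S} only through $\mathbf T(u)=T_1(u)T_2(u)$ and $\bar T_2(u)\bar T_1(u)=\mathbf T(-1-u)^t$. By Theorem~\ref{T:gens}(1), a composition series of the $Y_2$-module $L(\sigma_1)\otimes L(\sigma_2)$ gives a filtration of the $W$-module $N(\cD)$, with subquotients of the form $N(\cD')$.
\end{proof}

\subsection{Simple $U_\chi(\fso_{2n})$-modules}
\begin{Proposition}\label{P:simple}
If $\cD$ is admissible, then $I(\cD)$ is simple.
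\end{Proposition}
\begin{proof}
By Lemma~\ref{L:equiv} we may assume that $m_1\le\cdots\le m_k$, and that $\gamma=0$ if some ray is zero. Then Proposition~\ref{P:rect} applies. So it suffices to show that the image of $W$ in $\End N(\cD)$ contains the coefficients of $S(u)$. For $s=0$ this is Theorem~\ref{T:gens}(1).

Let $s>0$, and let $\ga,\gb,\gc,\gd$ be the components of $S(u)$. By \eqref{e:LS}, the image of $W$ contains the coefficients of
\[
q\bar q\,\ga,\qquad [q\gb]_-,\qquad [\bar q\gc]_-,\qquad \gd.
\]
The rational function $\gb$ vanishes at infinity. By (A1) and Lemma~\ref{L:gauss}(2), it has no pole at a root of $q$. So there is a polynomial $q'$ with $q'q\equiv1$ modulo a common denominator of the entries of $\gb$, and then
\begin{equation}\label{e:recover}
\gb=\bigl[q'\,[q\gb]_-\bigr]_-.
\end{equation}
We recover $\gc$ in the same way. Thus the image contains the coefficients of all four components, and hence those of $S(u)$.
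\end{proof}

\begin{Proposition}\label{P:distinct}
If $\cD$ and $\cD'$ are admissible and $I(\cD)\cong I(\cD')$, then $\cD$ and $\cD'$ are equivalent.
\end{Proposition}
\begin{proof}
By Lemma~\ref{L:equiv} and Proposition~\ref{P:simple}, equivalent admissible diagrams give isomorphic modules. So we may order the strings by increasing length.

\emph{The case $r=0$.} By \eqref{e:hw}, the module determines the multiset $\Gamma$ of all the $\alpha_i$ and $-\beta_i$. Up to flip, a string is an unordered pair $\{g,g'\}$ from $\Gamma$, of length $\langle g+g'\rangle$. If $g$ comes from $\sigma_i$ and $g'$ from $\sigma_j$, then (A2) gives $\langle g+g'\rangle\ge\min(m_i,m_j)$. Hence the least length $m$ is the minimum of $\langle g+g'\rangle$ over all pairs from $\Gamma$. Moreover, the strings of length $m$ form a maximal collection of disjoint pairs with sum $m$. Such a collection is unique as a multiset of pairs. Removing it and repeating, we recover all the strings from $\Gamma$.

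\emph{The case $r\ge1$.} We first recover the strings. Take indeterminates $Z_w$ for $w\in\FF_p$, subject to $Z_w=Z_{-1-w}$, and attach to $\sigma$ the linear form $\ell_\sigma=\sum_{j<m}Z_{\beta+j}$. By Lemma~\ref{L:gauss}(1), the action of $\gd(u)$ determines the polynomial $\prod_i\ell_{\sigma_i}$ over $\ZZ$.

Knowing $\ell_\sigma$ is the same as knowing the function $\nu_\sigma$ on $\FF_p$ which is the sum of the indicator functions of $\{\beta,\dots,\beta+m-1\}$ and of its image under $w\mapsto-1-w$. It takes values in $\{0,1,2\}$ and satisfies
\[
\nu_\sigma(w)-\nu_\sigma(w-1)=\delta_{w,\beta}-\delta_{w,-\beta}+\delta_{w,-\alpha}-\delta_{w,\alpha}.
\]
If $\alpha\ne\beta$, this determines $\sigma$ up to flip. If $\alpha=\beta$, then $\nu_\sigma$ is constant and (A1) forces $\sigma=(0,0)$. The same formula shows that, up to flips, the only proportional forms of distinct strings are
\[
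\ell_{(a,-a)}=2\ell_{(a,0)},\qquad 0<a<p/2.
\]
All the other forms are primitive.

By unique factorisation we therefore know the strings, apart from the choice between $(a,0)$ and $(a,-a)$. We also know how many are of the second kind. If $(a,0)$ and $(b,-b)$ both occur, with $0<a,b<p/2$, then $a\le b$. For suppose that $b<a$. If $2b\le a$, then (A2) fails at the point $0$, and if $2b>a$, then it fails at the point $b$. So the strings of the second kind have the largest parameters, and all the strings are determined.

The central character now determines the rays up to order and signs. If some ray is zero, we are done. Otherwise we may assume that $\cD$ and $\cD'$ agree except possibly for the sign of $\gamma$. We can use a single polynomial $q'$ in \eqref{e:recover} for both modules, and similarly for $\gc$. So an isomorphism of $W$-modules intertwines the two matrices $S(u)$. Comparing the eigenvalues \eqref{e:hw} shows that the two values of $\gamma$ agree.
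\end{proof}

\begin{Theorem}\label{T:so}
Let $\chi$ be a nilpotent $p$-character of $\fso_{2n}$ of Jordan type $(l_1,l_2)$, and put $k=\lfloor l_2/2\rfloor$.
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item The module $I(\cD)$ is simple if and only if $\cD$ is admissible.
\item The map $\cD\mapsto I(\cD)$ is a bijection from equivalence classes of admissible diagrams with $k$ strings and $n-2k$ rays to isomorphism classes of simple $U_\chi(\fso_{2n})$-modules.
\item We have
\[
\dim I(\cD)=p^{n(n-1)-k}\,\langle\alpha_1-\beta_1\rangle\cdots\langle\alpha_k-\beta_k\rangle.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (1) combines Propositions~\ref{P:reduce} and~\ref{P:simple}. By induction on dimension, they also show that every composition factor of any $I(\cD)$ has the form $I(\cD')$ with $\cD'$ admissible. Every simple module is a quotient of some $I(\cD)$, so the map in (2) is onto. It is well defined by Lemma~\ref{L:equiv} and injective by Proposition~\ref{P:distinct}. Part (3) is the dimension of an induced module.
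\end{proof}

\section{Applications: representations of the symplectic algebra}\label{S:sp}
Now let $\fg=\fsp_{2n}$, and put $k=\lceil l_2/2\rceil$, so that $\dim\fm=n^2-k$. Either both blocks are even, or $l_1=l_2$ is odd. We compare $\fg$ with $\fg^+=\fso_{2n+2}$, equipped with a nilpotent element of Jordan type $(l_1+1,l_2+1)$. Objects attached to $\fg^+$ carry the superscript $+$. The two nilpotent elements have the same $s$ and $\theta$, and diagrams for $\fg^+$ have $k$ strings and $n+1-2k$ rays. A diagram \emph{contains $0$} if one of its rays or endpoints is zero.

To a simple $U_0(\fh)$-module $N$ we attach a simple $U_0(\fh^+)$-module $N^+$ on the same space. If the blocks are even, then $\fh^+=\fh\oplus\fso_2$, and we put $\gamma=0$. If they are odd, then the summand $\fsp_2$ of $\fh$ is replaced by $\gl_2$, and we extend its simple module of dimension $m$ to $L(m,0)$. In both cases
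\begin{equation}\label{e:CD}
\cL^+(u)=u\,\cL(u)\quad\text{on }N.
\end{equation}
In the even case this holds because $K(u)=u$. In the odd case $F=E-E^t$, and \eqref{e:pf} with $\beta=0$ gives $T(u)\bar T(u)=u(u+1-F)$.

\begin{Theorem}\label{T:sp}
Let $\chi$ be a nilpotent $p$-character of $\fsp_{2n}$ of Jordan type $(l_1,l_2)$, and put $k=\lceil l_2/2\rceil$. The isomorphism classes of simple $U_\chi(\fsp_{2n})$-modules are in bijection with the equivalence classes of admissible diagrams with $k$ strings and $n+1-2k$ rays which contain $0$. The module $L_\chi(\cD)$ attached to $\cD$ has dimension
\[
p^{n^2-k}\,\langle\alpha_1-\beta_1\rangle\cdots\langle\alpha_k-\beta_k\rangle.
\]
Its central character is given by the $\rho$-shifted weight obtained by deleting one zero from the list of endpoints and rays.
\end{Theorem}
\begin{proof}
Let $\mathbf N$ be the direct sum of all simple $U_0(\fh)$-modules. By \eqref{e:CD} and Theorem~\ref{T:gens}(1), the algebras $W$ and $W^+$ have the same image in $\End\mathbf N$. By (W2), the simple $U_\chi(\fg)$-modules therefore correspond to the simple $W^+$-modules which are composition factors of some $N^+$. These are modules $N(\cD)$ with $\cD$ admissible, by Theorem~\ref{T:so}. The $\rho$-shifted highest weight of $N^+$ is that of $N$ with a zero appended. So each such $\cD$ contains $0$, and the central character is as stated. The dimension formula follows from (W2).

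Conversely, let $\cD$ be admissible and contain $0$. If the blocks are odd, then $\cD$ is equivalent to a diagram whose last string is $(m,0)$. If they are even and some ray is zero, then $\cD$ is equivalent to a diagram with $\gamma=0$. In both cases the corresponding module has the form $N^+$.

It remains to treat even blocks with all rays nonzero. We may assume that $\sigma_k=(\alpha,0)$. By (A1), the nonzero point $\gamma$ is not in the interior of $\sigma_k$. Hence $\alpha\ne0$, and $0$ is in the interior of the string $(\alpha,\gamma)$. Replace $(\sigma_k;\gamma)$ by $((\alpha,\gamma);0)$. The resulting module has the form $N^+$, and by Lemma~\ref{L:ray} it has $N(\cD)$ as a composition factor.
\end{proof}

\begin{Example}
Consider the central character of $\fsp_{2n}$ given by integers $0<\lambda_1<\cdots<\lambda_n<p/2$, where $n\ge2$. For the subregular orbit $(2n-2,2)$ there is one string. Up to flip it is $(\lambda_{i+1},\lambda_i)$, $(-\lambda_{n-1},\lambda_n)$ or $(\lambda_1,0)$. In the last case no ray is zero, so there are two inequivalent choices of signs. We obtain $n+2$ simple modules, whose dimensions are $p^{n^2-1}$ times
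\[
\lambda_1,\quad\lambda_1,\quad\lambda_2-\lambda_1,\quad\dots,\quad\lambda_n-\lambda_{n-1},\quad p-\lambda_{n-1}-\lambda_n.
\]
This should be compared with \cite{Jan99}.

The first distinguished two-row orbit of type C below the subregular one is $(6,4)$ in $\fsp_{10}$. For this orbit, the strings $(\lambda_1,0)$ and $(\lambda_2,-\lambda_3)$ with the rays $(\lambda_4,\pm\lambda_5)$ give two non-isomorphic simple modules of dimension $p^{23}\lambda_1(\lambda_2+\lambda_3)$.
\end{Example}

\begin{Remark}
A diagram whose strings all have length $1$ is automatically admissible. The diagrams of this kind therefore label all the modules of the minimal dimension $p^{\dim\fm}$, subject to containing $0$ in type C.
\end{Remark}

\end{document}
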